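# Discrete Breathers in Chains with All-to-All Repulsion: Existence, Thresholds, Absence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study longitudinal discrete breathers in infinite chains in which every pair of particles repels. For completely monotone potentials, we show that the sign of an explicit lattice sum decides whether small breathers exist above the phonon band. For the Yukawa chain of dusty plasmas they exist when the screening parameter is below a critical value $\kappa_c\in(0.9,1)$, and not when it is above. For the potential $\rho^{-s}$ the threshold is exactly the Calogero–Moser exponent $s=2$. We then use reflection positivity to exclude breathers of *every* amplitude above the band when $\kappa\ge 5/2$ or $s\ge 5/2$.

## 1. Introduction

Discrete breathers have been a central theme of lattice dynamics since the work of Sievers & Takeno (1988) and the existence proof of MacKay & Aubry (1994). The review of Kevrekidis (2010) ends its discussion of Fermi–Pasta–Ulam (FPU) lattices with a problem from dusty plasmas. The longitudinal motion of dust grains is governed by a Yukawa potential acting between all pairs, and the review asks about the existence, stability and mobility of breathers there. We address existence.

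The closest earlier results are the following.

- For nearest-neighbour chains, James (2003) proved that small breathers exist near the band edge if $V''V''''>2(V''')^2$, and that they do not if the inequality is reversed. Variational constructions were given by Arioli & Gazzola (1996) and Aubry, Kopidakis & Kadelburg (2001).
- Kiselev, Bickham & Sievers (1993) found, by approximate and numerical methods, no modes above the band for standard nearest-neighbour potentials. James, Kevrekidis & Cuevas (2013) excluded breathers of any amplitude in uncompressed repulsive chains. Their argument needs the mean force to vanish, which fails in a crystal under pressure.
- In dust crystals, Koukouloyannis & Kourakis (2007) treated transverse breathers, and Kourakis & Shukla (2004) derived envelope equations for longitudinal waves in a continuum approximation.
- Breathers with long-range coupling were studied by Flach (1998) with an on-site potential, and by Molerón et al. (2018) in a magnetic chain with a mass defect.
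- For homogeneous all-to-all chains, the rigorous existence results known to us concern travelling waves; see Ingimarson & Pego (2024), Akpan & Wright (2025) and Herrmann, Matthies & Meyer (2026).

Truncated to nearest neighbours, the Yukawa and power-law potentials always fall on the nonexistence side of James's criterion. We prove that the distant neighbours can reverse this conclusion. For frequencies above the band, the results are as follows.

| Potential | Breathers exist | No small breathers | No breathers at all |
|---|---|---|---|
| $e^{-\kappa\rho}/\rho$ | $0<\kappa<\kappa_c$ | $\kappa>\kappa_c$ | $\kappa\ge5/2$ |
| $\rho^{-s}$ | $1<s<2$ | $s>2$ | $s\ge5/2$ |

Section 2 introduces the notation and states the theorems. Section 3 treats small amplitudes and locates the thresholds. Section 4 treats arbitrary amplitudes, and Section 5 lists what remains open.

## 2. Notation

Unit masses at positions $n+u_n(t)$, $n\in\mathbb Z$, interact through
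$$V(\rho)=\int_0^\infty e^{-q\rho}\,d\mu(q),\qquad \sum_{m\ge1}m^2V''(m)<\infty ,$$
where $\mu$ is a nonzero positive measure on $(0,\infty)$. This covers both potentials in the table. Complete monotonicity gives
$$\sum_m m^l|V^{(l)}(cm)|<\infty\qquad(l\ge2,\ c>0).\tag{2.1}$$
We set $a_m=V''(m)$, $g_m=-V'''(m)$ and $\Phi_m(r)=V(m-r)-V(m)+V'(m)r$.

The strain is $r_n=u_n-u_{n+1}$. For any bond sequence $f$ we write $f_{ij}=f_i+\dots+f_{j-1}$, so that $\|(f_{i,i+m})_i\|_2\le m\|f\|_2$. Newton's equations read
$$\ddot u_n=\sigma_{n-1}-\sigma_n,\qquad \sigma_n=\sum_{i\le n<j}\Phi'_{j-i}(r_{ij}).\tag{2.2}$$
By (2.1), $r\mapsto\sigma$ is continuous into $\ell^2$ on $\{r\in\ell^2: r_n<1\text{ for all }n\}$.

The dispersion relation is $\Omega^2(k)=4\sum_m a_m\sin^2(mk/2)$. For $0<z<1$,
$$\sum_m z^m\sin^2\frac{mk}2=\frac{z(1+z)}{1-z}\,\frac{\sin^2(k/2)}{(1-z)^2+4z\sin^2(k/2)} .$$
Hence the phonon band is $[0,\omega_\pi]$, where
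$$\omega_\pi^2=4\sum_{m\text{ odd}}a_m,\qquad c\cos^2\frac k2\le\omega_\pi^2-\Omega^2(k)\le C\cos^2\frac k2 .\tag{2.3}$$

A *breather* is a nonconstant time-periodic solution with $r_n<1$ such that $t\mapsto(r,\dot u)$ is continuous into $\ell^2\times\ell^2$. Its frequency is $\omega=2\pi/T$, with $T$ the minimal period, and its amplitude is $\sup_{n,t}|r_n|$. We consider $\omega>\omega_\pi$, the usual nonresonance condition. Define
$$S_2=\sum_m m^2a_m,\quad S_3=\sum_{m\text{ odd}}mg_m,\quad S_4=\sum_{m\text{ odd}}V''''(m),\quad B=S_2S_4-2S_3^2 .$$

**Theorem 1.** *If $B>0$, there is a breather at every frequency $\omega>\omega_\pi$ sufficiently close to $\omega_\pi$, with $\sup_t\|r(t)\|_2^2\le C(\omega-\omega_\pi)^{1/2}$. If $B<0$, there is $\varepsilon_0>0$ such that no breather with $\omega>\omega_\pi$ has amplitude below $\varepsilon_0$.*

**Theorem 2.** *For $V=\rho^{-s}$, $s>1$, the sign of $B$ is that of $2-s$. For $V=e^{-\kappa\rho}/\rho$ it is that of $\kappa_c-\kappa$, for a number $\kappa_c\in(0.9,1)$.*

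**Theorem 3.** *If $V=\rho^{-s}$ with $s\ge5/2$, or $V=e^{-\kappa\rho}/\rho$ with $\kappa\ge5/2$, there is no breather of any amplitude with $\omega>\omega_\pi$.*

We use the phase $\tau=\omega t$ and write $\langle\cdot\rangle$ for the mean over $\tau$. Let $H$ be the Hilbert space of sequences of $2\pi$-periodic, mean-zero functions with $\|v\|^2=\sum_n\langle v_n'^2\rangle<\infty$. Write
$$u_n=\langle u_n\rangle+v_n(\tau),\qquad w_n=v_n-v_{n+1},\qquad r_n=w_n-b_n,$$
so that $b\in\ell^2$ is the static stretch. Put $U(v,b)=\sum_{i<j}\langle\Phi_{j-i}(w_{ij}-b_{ij})\rangle$.

Averaging (2.2) shows that $\langle\sigma_n\rangle$ is independent of $n$. It lies in $\ell^2$, so it vanishes, which means $\partial_bU=0$. Summation by parts then gives the equivalent weak form
$$\sum_{i<j}\langle\Phi'_{j-i}(r_{ij})f_{ij}\rangle=\omega^2\sum_n\langle v_n'\tilde v_n'\rangle\tag{2.4}$$
for all $f_n=\tilde v_n-\tilde v_{n+1}+\tilde b_n$ with $\tilde v\in H$ and $\tilde b\in\ell^2$.

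## 3. Small Breathers in Yukawa and Power-Law Chains

### 3.1 Expansion at the band edge

Let
$$U_2=\tfrac12\sum_{i<j}a_{j-i}\langle w_{ij}^2\rangle,\qquad D=\omega_\pi^2\|v\|^2-2U_2,\qquad h_n=\langle v_n^2\rangle,\qquad N=\|h\|_2^2,$$
and $\beta=B/S_2$. Let $v^\perp$ be $v$ with its first time harmonic removed. By (2.3) and Parseval's identity,
$$D\asymp\|v^\perp\|^2+\sum_n\langle(v_n+v_{n+1})^2\rangle .\tag{3.1}$$

**Lemma 1.** *Suppose that $(v,b)\in H\times\ell^2$, $\partial_bU=0$ and $\sup_n(\langle v_n'^2\rangle^{1/2}+|b_n|)\le\varepsilon$. Then, uniformly as $\varepsilon\to0$, we have $\|b\|_2\le C\sqrt N$ and*
$$U=U_2+\beta N+o(N+D),\qquad \partial_vU\cdot v=2U_2+4\beta N+o(N+D).$$

*Proof.* We have $|v_n|\le C\varepsilon$, so $|r_{i,i+m}|\le m/2$ for small $\varepsilon$. Let $\chi_m$ be $1$ for odd $m$ and $0$ for even $m$.

*The oscillating part.* The quantity $e_i=v_i-(-1)^mv_{i+m}$ is an alternating sum of $m$ terms $v_l+v_{l+1}$. Thus $\sum_i\langle e_i^2\rangle\le Cm^2D$, and also $|e_i|\le C\varepsilon$. For even $m$ we have $w_{i,i+m}=e_i$. For odd $m$,
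$$w_{i,i+m}=2v_i-e_i,\qquad w_{i,i+m}^3=4v_i^3-4v_{i+m}^3-3e_i^2w_{i,i+m}.$$
In both cases
$$\Big|\sum_i\langle w_{i,i+m}^3\rangle\Big|\le C\varepsilon m^2D.\tag{3.2}$$
A pure first harmonic $f$ satisfies $\langle f^4\rangle=\frac32\langle f^2\rangle^2$, and $\sum_n\langle(v_n^\perp)^4\rangle\le C\varepsilon^2D$. Therefore $\sum_n\langle v_n^4\rangle=\frac32N+o(N+D)$. For each fixed $m$ it follows that
$$\sum_i\langle w_{i,i+m}^4\rangle=24\chi_mN+o(N+D),\tag{3.3}$$
and the left side is at most $C(N+D)$ uniformly in $m$. Similarly, $h_i^m=\langle w_{i,i+m}^2\rangle$ satisfies
$$\|h^m\|_2\le4\sqrt N,\qquad \|h^m-4\chi_mh\|_2+\|h_{\cdot+m}-h\|_2\le C\varepsilon m\sqrt D .\tag{3.4}$$

*The static part.* Expand the equation $\langle\sigma_n\rangle=0$, using (2.1), $|b_{i,i+m}|\le m\varepsilon$ and $\langle|w_{i,i+m}|^3\rangle\le C\varepsilon h_i^m$. In $\ell^2$ this gives
$$Mb=F+O\big(\varepsilon(\|b\|_2+\sqrt N)\big),$$
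where
$$(Mb)_n=\sum_{i\le n<j}a_{j-i}b_{ij},\qquad F_n=\tfrac12\sum_{i\le n<j}g_{j-i}\langle w_{ij}^2\rangle .$$
The operator $M$ is bounded, $M\ge a_1$, and $\|F\|_2\le C\sqrt N$. Hence $\|b\|_2\le C\sqrt N$.

By (3.4), $F=2S_3h+O(\varepsilon\sqrt D)$. The range-$m$ part of $Mh-S_2h$ has norm at most $a_m\min(2m^2\sqrt N,\,C\varepsilon m^3\sqrt D)$. By dominated convergence, $Mh=S_2h+o(\sqrt N+\sqrt D)$. Thus
$$b=\frac{2S_3}{S_2}h+o(\sqrt N+\sqrt D).\tag{3.5}$$

*The energy.* Expand $\Phi_m(w-b)$ to fourth order. Terms linear in $w$ have zero mean. After averaging and summing over $i$, each of $w^3$, $b^3$, $bw^3$, $b^2w^2$, $b^4$ and the fifth-order remainder is $O(\varepsilon m^l(N+D))$, where $l$ is its degree. By (2.1) these terms are negligible. Using (3.3) and dominated convergence,
$$U=U_2+\tfrac12(Mb,b)-(F,b)+S_4N+o(N+D).$$
Substituting (3.5) gives the first formula.

For the second, note that $\partial_vU\cdot v=\partial_vU\cdot v+2\partial_bU\cdot b$. This operation multiplies a monomial $w^pb^q$ by $p+2q$, and the remainder obeys the same bound as before. So $U_2$ is doubled and the other three displayed terms are quadrupled. ∎

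### 3.2 Proof of Theorem 1

*The case $B<0$.* If the amplitude is at most $\varepsilon_0$, then $|b_n|\le\varepsilon_0$ and $|\sigma_n|\le C\varepsilon_0$. By (2.2), $\langle v_n'^2\rangle\le\langle v_n''^2\rangle\le C\varepsilon_0^2$, uniformly in $\omega>\omega_\pi$. Lemma 1 applies, and (2.4) gives
$$0=\omega^2\|v\|^2-\partial_vU\cdot v\ge D+4|\beta|N-o(N+D).$$
Hence $v=0$ when $\varepsilon_0$ is small.

*The case $B>0$.* By (2.1), $U$ is smooth near the origin of $H\times\ell^2$, and $\partial_b^2U(0,0)=M$. The implicit function theorem solves $\partial_bU=0$ for $b=b(v)$. Put
$$\omega^2=\omega_\pi^2+\delta^2,\qquad J(v)=\tfrac12\omega^2\|v\|^2-U(v,b(v)).$$
Choose $R$, independent of $\delta$, so that on $\|v\|\le3R$ both errors in Lemma 1 are at most $\frac18\min(1,\beta)(N+D)$. Extend $J$ to a $C^1$ functional on $H$ by a cutoff outside this ball. Since $N\le\|v\|^4$, on the ball we have
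$$\tfrac12\delta^2\|v\|^2-2\beta\|v\|^4\le J\le\tfrac12\delta^2\|v\|^2+D-\tfrac12\beta N,\tag{3.6}$$
$$3J(v)-J'(v)v\ge\tfrac12\delta^2\|v\|^2 .\tag{3.7}$$

Let $c_\delta$ be the infimum of $\max J$ over paths from $0$ to $\{J<0\}$. The lower bound in (3.6) gives $c_\delta>0$. For a fixed smooth bump function $\psi$, take $v_n=A\delta(-1)^n\psi(\delta n)\cos\tau$. Then
$$\|v\|^2\asymp A^2\delta,\qquad D\le CA^2\delta^3,\qquad N\asymp A^4\delta^3 .$$
So $J\le\delta^3(CA^2-cA^4)$. Letting $A$ run from $0$ to a large fixed value gives $c_\delta\le C\delta^3$.

Minimizing paths can be kept in $\|v\|\le2R$. Indeed, if such a path first meets $\|v\|=R$ at $v_0$, replace its remainder by $xv_0$, $1\le x\le2$. Integrating (3.7) along this ray gives
$$J(xv_0)\le x^3J(v_0)-\tfrac12\delta^2R^2x^2(x-1).$$
Since $J(v_0)\le C\delta^3$, for small $\delta$ this is at most $\max(J(v_0),0)$, and it is negative at $x=2$.

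We now use the minimax principle (Willem 1996, Theorem 2.8). For a $C^1$ functional with $J(0)=0<c_\delta$ and any minimizing sequence of paths, it gives points $v^k$ whose distance to the paths tends to zero, with $J(v^k)\to c_\delta$ and $J'(v^k)\to0$. These points eventually lie in our ball, so (3.7) yields $\limsup\|v^k\|^2\le C\delta$.

If $N(v^k)\to0$ along a subsequence, then Lemma 1 and $J'(v^k)v^k\to0$ force $v^k\to0$. This contradicts $c_\delta>0$. As $N\le\|v\|^2\sup_nh_n$, we may translate so that $h_0(v^k)$ stays away from zero.

Pass to weak limits $v^k\rightharpoonup v$ and $b(v^k)\rightharpoonup b$. Each component converges uniformly in $\tau$, so $v\ne0$. By (2.1), the series for $\sigma_n$ converges uniformly in $k$, so $(v,b)$ satisfies (2.4). It therefore solves (2.2), and the equation gives the required continuity of $\dot u$. Also $\sup_t\|r\|_2^2\le C\delta$.

Finally, Lemma 1 and (2.4) give $D\le CN\le C\delta\|v\|^2$. By (3.1), $v\ne v^\perp$, so the minimal period is $2\pi/\omega$. ∎

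### 3.3 The two thresholds: proof of Theorem 2

*Power laws.* With $\lambda(s)=\sum_{m\text{ odd}}m^{-s}$,
$$\frac{S_2S_4}{2S_3^2}=\frac{s+3}{2(s+2)}\;\lambda(s+4)\;\frac{\zeta(s)}{\lambda(s+2)^2}.$$
The first two factors are strictly decreasing. So is $\zeta(s)/\lambda(s+2)^j$ for $j=1,2$. Its Euler factor at $2$ decreases, and its factor at an odd prime $p$ has logarithmic derivative
$$\log p\,\Big[\frac j{p^{s+2}-1}-\frac1{p^s-1}\Big]<0 .$$
At $s=2$ we have $\zeta(2)=\pi^2/6$, $\lambda(4)=\pi^4/96$ and $\lambda(6)=\pi^6/960$, so the ratio equals $1$.

*Yukawa.* Here $V=\int_\kappa^\infty e^{-q\rho}dq$ and
$$|V^{(l)}(\rho)|=l!\,\rho^{-l-1}e^{-\kappa\rho}E_l(\kappa\rho),\qquad E_l(x)=\sum_{j\le l}\frac{x^j}{j!}.$$
Summing geometric series gives $dS_l/d\kappa=-f_l$, where
$$f_2=\frac{\kappa^2\cosh(\kappa/2)}{4\sinh^3(\kappa/2)},\qquad f_3=\frac{\kappa^3\cosh\kappa}{2\sinh^2\kappa},\qquad f_4=\frac{\kappa^4}{2\sinh\kappa}.$$
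With $x=S_3/S_4$,
$$\frac d{d\kappa}\frac B{S_4}=-f_2+4xf_3-2x^2f_4\le-f_2+\frac{2f_3^2}{f_4}=-f_2\Big[1-\frac{2\cosh^2\kappa}{(1+\cosh\kappa)^2}\Big].$$
This is negative when $\cosh\kappa<1+\sqrt2$, in particular on $(0,3/2]$.

For larger $\kappa$, note that $V''''/|V'''|$ decreases with distance, by log-convexity, and that $E_2E_4\le E_3^2$. Therefore
$$\frac{S_2S_4}{S_3^2}\le\frac{S_2V''''(1)}{g_1^2}\le\frac43\,\frac{S_2}{a_1}.$$
The ratio $S_2/a_1$ decreases in $\kappa$, because $\partial_\kappa\log a_m=-m(\kappa m)^2/(2E_2(\kappa m))$ decreases in $m$. With $z=e^{-\kappa}$,
$$S_2=-2\log(1-z)+\frac{2\kappa z}{1-z}+\frac{\kappa^2z}{(1-z)^2},$$
which gives
$$S_2/a_1<1.37\quad(\kappa\ge3/2),\qquad S_2/a_1<1.13\quad(\kappa\ge5/2).\tag{3.8}$$
Thus $B<0$ for $\kappa\ge3/2$.

The series for $S_3$ and $S_4$ converge geometrically. To the digits shown, $(S_2,S_3,S_4)$ equals $(3.212,\,6.097,\,24.03)$ at $\kappa=0.9$ and $(3.002,\,6.044,\,24.00)$ at $\kappa=1$. Hence $B>2$ at the first value and $B<-0.9$ at the second. ∎

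The mechanism can be read from $\beta=S_4-2S_3^2/S_2$. An oscillating region expands, and the expansion softens it. Distant neighbours add little to $S_3$ and $S_4$, but they add much to the static stiffness $S_2$ and so resist the expansion.

## 4. Motions of Arbitrary Amplitude

We now assume the hypotheses of Theorem 3. The proof bounds the work done by each pair by a function of a test strain alone. A chessboard estimate then separates the particles, leaving an inequality for one oscillator.

### 4.1 A single pair

Define
$$\nu_m=\frac{mg_m}{a_m},\qquad\gamma_m=\frac{3\nu_m}{8m},\qquad\Lambda_\gamma(\xi)=-\frac{\log(1-\gamma\xi)+\gamma\xi}{\gamma^2}.$$
For power laws, $-\rho V'''/V''=s+2$. For Yukawa it equals $3+x^3/(x^2+2x+2)$ with $x=\kappa\rho$, which is increasing. In both cases $\nu_m\ge4$ and $\log V''$ is concave in $\log\rho$. Hence
$$V''(\rho)\le a_m(\rho/m)^{-\nu_m}\qquad(\rho>0).\tag{4.1}$$

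**Lemma 2.** *For $r<m$ and $\xi<1/\gamma_m$,*
$$\Phi_m'(r)(\xi-r)\le\tfrac12a_m\Lambda_{\gamma_m}(\xi).$$

The supremum over $r$ of the left side is an instance of the convex representation of monotone maps due to Fitzpatrick (1988).

*Proof.* Scale to $m=a_m=1$, drop the subscripts, and put
$$\alpha=\frac1{\nu-1},\qquad Y=(1-r)^{-1/\alpha}-1>-1,\qquad G=\alpha Y,\qquad c=2\gamma\alpha=\frac{3\nu}{4(\nu-1)}\le1 .$$
By (4.1), $\Phi'(r)$ has the sign of $G$ and $|\Phi'(r)|\le|G|$. Since $\Lambda_\gamma\ge0$, it suffices to prove the inequality with $G$ in place of $\Phi'(r)$. We may assume $r\neq0$.

The Legendre transform of $\frac12\Lambda_\gamma$ gives
$$G\xi-\tfrac12\Lambda_\gamma(\xi)\le\frac{cY-\log(1+cY)}{2\gamma^2}=G^2\int_0^1\frac{p_2(x)\,dx}{1+xY},$$
where $p_2(x)=2x/c^2$ on $(0,c)$ and $p_2=0$ elsewhere. Euler's integral for ${}_2F_1(1+\alpha,1;2;-Y)$ gives
$$Gr=G^2\,\frac{1-(1+Y)^{-\alpha}}{\alpha Y}=G^2\int_0^1\frac{p_1(x)\,dx}{1+xY},$$
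where $p_1$ is the probability density proportional to $x^\alpha(1-x)^{-\alpha}$.

Both densities have mean $(1+\alpha)/2=2c/3$. The set $\{p_2>p_1\}$ is an interval, because $x^{1-\alpha}(1-x)^\alpha$ is concave. We apply the cut criterion of Karlin & Novikoff (1963). Let $\ell$ be the affine function that agrees with the convex function $f(x)=1/(1+xY)$ at the ends of this interval. Then $(f-\ell)(p_1-p_2)\ge0$, so $\int fp_2\le\int fp_1$, as required. ∎

### 4.2 A reflection positive majorant

Let $\gamma=\gamma_1$ and $\nu=\nu_1$. We claim that there is a finite splitting $a_m=\sum_pa_m^p$, with each $a_m^p$ a positive multiple of $e^{-\kappa m}m^{-p}$, such that
$$a_m\gamma_m=\gamma\sum_pa_m^p\Big(\theta_p+\frac{1-\theta_p}m\Big),\qquad0\le\theta_p<1,\qquad2(1-\theta_p)\le p.\tag{4.2}$$
For power laws, take one term with $\kappa=0$, $p=s+2$ and $\theta_p=0$.

For Yukawa, take $p=1,2,3$ with coefficients $\kappa^2,2\kappa,2$, and
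$$\theta_1=\frac\kappa\nu,\qquad\theta_2=\frac{\kappa(3+\kappa-\nu)}{2\nu},\qquad\theta_3=1-\frac3\nu .$$
The identity in (4.2) follows by comparing powers of $1/m$ in
$$g_m=e^{-\kappa m}\Big(\frac{\kappa^3}m+\frac{3\kappa^2}{m^2}+\frac{6\kappa}{m^3}+\frac6{m^4}\Big).$$
The inequalities follow from $\nu-\kappa=(\kappa^2+4\kappa+6)/(\kappa^2+2\kappa+2)\in(1,2)$ and $\kappa\ge5/2$. In particular, (4.2) gives $\gamma_m\le\gamma$.

For $\xi<1/\gamma$, define $K_m$ by $K_m(0)=K_m'(0)=0$ and
$$K_m''(\xi)=\sum_pa_m^p(1-\gamma\xi)^{-2\theta_p}(1-\gamma\xi/m)^{-2(1-\theta_p)} .\tag{4.3}$$
The weighted arithmetic–geometric mean inequality, Jensen's inequality and (4.2) give $K_m''\ge a_m(1-\gamma_m\xi)^{-2}$. Hence
$$K_m\ge a_m\Lambda_{\gamma_m}\ge0 .\tag{4.4}$$

Each term of (4.3) is a positive multiple of
$$e^{-\kappa m}\,m^{-(p-2+2\theta_p)}\,(1-\gamma\xi)^{-2\theta_p}\,(m-\gamma\xi)^{-2(1-\theta_p)} .$$
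Write each negative power as a Gamma integral and integrate twice in $\xi$. This gives a positive measure $\pi$ on $(0,1)\times(0,\infty)$, independent of $m$, with
$$K_m(\xi)=\int z^m\,(e^{Q\xi}-1-Q\xi)\,d\pi(z,Q).\tag{4.5}$$

The next lemma is a chessboard estimate in the sense of Fröhlich, Israel, Lieb & Simon (1978). Such estimates were developed for long-range chains by Giuliani, Lebowitz & Lieb (2006). We prove the version we need directly.

**Lemma 3.** *Let $d_n\ge0$ and $|y_n|<d_n+1/\gamma$, and put $\xi_n=\frac12(y_n-y_{n+1})-\frac12(d_n+d_{n+1})$. Then*
$$\sum_{i<j}K_{j-i}(\xi_{ij})\le\sum_n\mathcal C(y_n,d_n),$$
*where*
$$\mathcal C(y,d)=\sum_{m\text{ odd}}\frac{K_m(y-md)+K_m(-y-md)}2+\sum_{m\text{ even}}K_m(-md).$$

*Proof.* We have $\xi_{ij}=\frac12(y_i-d_i)-\frac12(y_j+d_j)-\sum_{i<n<j}d_n<1/\gamma$. All terms in the inequality are nonnegative. By Fatou's lemma we may take $(y,d)$ finitely supported, and by (4.5) we may fix $(z,Q)$.

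The linear terms on the two sides agree, since $\sum_i\xi_{i,i+m}=-m\sum_nd_n$. It remains to compare the exponential terms. Put
$$R_n=\sqrt z\,e^{Q(y_n-d_n)/2},\qquad L_n=\sqrt z\,e^{-Q(y_n+d_n)/2},\qquad z_n=R_nL_n\le z .$$
Then $z^{j-i}e^{Q\xi_{ij}}=R_iz_{i+1}\cdots z_{j-1}L_j$. Define
$$X_n=\sum_{i\le n}R_iz_{i+1}\cdots z_n,\qquad Y_n=\sum_{j>n}z_{n+1}\cdots z_{j-1}L_j,\qquad\Delta_n=X_n-Y_n .$$
The pairs ending at $n$ contribute $L_nX_{n-1}$, and those starting at $n$ contribute $R_nY_n$. On the right side of the lemma, site $n$ contributes
$$P_n=\frac{R_n^2+L_n^2+2z_n^2}{2(1-z_n^2)}.$$
The recursions $X_n=R_n+z_nX_{n-1}$ and $Y_{n-1}=L_n+z_nY_n$ give the identity
$$L_nX_{n-1}+R_nY_n-2P_n=X_{n-1}\Delta_{n-1}-Y_n\Delta_n-\frac{\Delta_{n-1}^2-2z_n\Delta_{n-1}\Delta_n+\Delta_n^2}{1-z_n^2}.$$

The sequence $\Delta_n$ decays exponentially at both ends. The first two terms on the right sum to $\sum_n\Delta_n^2$. The fraction is at least $(\Delta_{n-1}^2+\Delta_n^2)/(1+z_n)$, which is at least $\frac12(\Delta_{n-1}^2+\Delta_n^2)$. So the sum over $n$ of the left side is nonpositive. Subtracting the rest value $z/(1-z)$ from each of $L_nX_{n-1}$, $R_nY_n$ and $P_n$ gives the claim. ∎

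We next bound $\mathcal C$. Let $Z=1+\gamma d$. By (4.3), $K_m''(-mx)\le a_m(1+\gamma x)^{-2}$ for $x\ge0$. Hence
$$\mathcal C(0,d)\le S_2\gamma^{-2}(Z-1-\log Z).$$
The Taylor coefficients in $y$ of $K_m''(y-md)$ are nonnegative and bounded by those of $a_m(Z-\gamma y)^{-2}$. Therefore
$$\partial_y^2\mathcal C\le\frac{\omega_\pi^2}{8}\big[(Z-\gamma y)^{-2}+(Z+\gamma y)^{-2}\big].$$

Moreover, $4S_2/\omega_\pi^2\le4/3$. For Yukawa this follows from (3.8). For power laws the ratio is $\zeta(s)/\lambda(s+2)$, which decreases by Section 3.3. At $s=5/2$ it is less than $1.3415/(1+3^{-9/2})<4/3$.

Since $\mathcal C$ is even in $y$, integrating twice yields
$$\mathcal C(y,d)\le\frac{\omega_\pi^2}{4\gamma^2}\Big[\frac43(Z-1-\log Z)-\frac12\log\Big(1-\frac{\gamma^2y^2}{Z^2}\Big)\Big].\tag{4.6}$$

### 4.3 A single oscillator

**Lemma 4.** *Let $f\in H^1$ be $2\pi$-periodic with $\max f=-\min f=W$. Define $A\in[0,1)$ and $Z\ge1$ by $Z=(1-A^2)^{-3/8}$ and $AZ=W$. Then*
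$$\frac43(Z-1-\log Z)-\frac12\big\langle\log(1-f^2/Z^2)\big\rangle\le\frac12\langle f'^2\rangle .$$

*Proof.* The map $A\mapsto AZ$ increases from $0$ to $\infty$, so $A$ is well defined. For $|x|\le A$ set
$$p(x)=\Big(\log\frac{1-x^2}{1-A^2}\Big)^{1/2},\qquad I(A)=\frac1\pi\int_{-A}^Ap(x)\,dx .$$
Use $\frac12f'^2\ge p|f'|-\frac12p^2$ with $p=p(f/Z)$. Since $f$ traverses its range at least twice per period,
$$\frac12\langle f'^2\rangle+\frac12\big\langle\log(1-f^2/Z^2)\big\rangle\ge ZI(A)-\frac43\log Z .$$
It remains to show that $I(A)\ge\frac43\big(1-(1-A^2)^{3/8}\big)$.

Put $x=A\sin\phi$, $X=1-x^2$ and $Y=1-A^2$. The logarithmic mean exceeds the geometric mean, so $p^2\le A^2\cos^2\phi/\sqrt{XY}$. Also $X=\cos^2\phi+Y\sin^2\phi\ge Y^{\sin^2\phi}$. With Jensen's inequality,
$$I'(A)=\frac A{\pi Y}\int_{-A}^A\frac{dx}{p}\ge\frac A{\pi Y}\int_{-\pi/2}^{\pi/2}(XY)^{1/4}\,d\phi\ge AY^{-5/8}.$$
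Integration from $A=0$ gives the required bound. ∎

### 4.4 Proof of Theorem 3

Take any breather, and set
$$y_n=4v_n-2\big(\max_\tau v_n+\min_\tau v_n\big).$$
Apply Lemma 4 to $f=\gamma y_n$, obtaining $W_n$ and $Z_n$, and put $d_n=(Z_n-1)/\gamma$.

Since $W_n<Z_n$, the hypothesis of Lemma 3 holds for every $\tau$. Since $W\in\ell^2$ and $Z-1=O(W^2)$ near zero, $d\in\ell^2$. The test strain $\xi$ of Lemma 3 therefore satisfies $\xi-r=w+\tilde b$ with a static $\tilde b\in\ell^2$.

Apply in turn (2.4), Lemma 2 with (4.4), Lemma 3, and Lemma 4 with (4.6):
$$
\begin{aligned}
\omega^2\|v\|^2&=\sum_{i<j}\big\langle\Phi'_{j-i}(r_{ij})(\xi_{ij}-r_{ij})\big\rangle\le\frac12\sum_{i<j}\big\langle K_{j-i}(\xi_{ij})\big\rangle\\
&\le\frac12\sum_n\big\langle\mathcal C(y_n,d_n)\big\rangle\le\frac{\omega_\pi^2}{16}\sum_n\langle y_n'^2\rangle=\omega_\pi^2\|v\|^2 .
\end{aligned}
$$
As $v\ne0$, we conclude that $\omega\le\omega_\pi$. ∎

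## 5. Epilogue and Future Perspectives

A weakly screened Yukawa chain supports longitudinal breathers without any substrate, although its nearest-neighbour truncation has no small ones near the band edge. A strongly screened chain has none above the band at any amplitude. The same absence holds for an ideal chain of identical repelling dipoles ($s=3$).

Three questions remain open.

- **The intermediate range.** Our small-amplitude criterion is silent at $s=2$ and $\kappa=\kappa_c$. Large breathers are not excluded for $2\le s<5/2$ or $\kappa_c\le\kappa<5/2$. Lemma 2 already loses at quartic order, so closing this gap needs a further idea.
- **Embedded breathers.** We make no claim about frequencies $\omega\le\omega_\pi$.
- **Stability and mobility.** These are the other two parts of the question in Kevrekidis (2010). They can now be posed for the exact solutions of Theorem 1.

## References

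- Akpan, U. & Wright, J. D. (2025) Coherent structures in long range FPUT lattices, Part I. arXiv:2505.24828.
- Arioli, G. & Gazzola, F. (1996) *Nonlinear Anal.* **26**, 1103.
- Aubry, S., Kopidakis, G. & Kadelburg, V. (2001) *Discrete Contin. Dyn. Syst. B* **1**, 271.
- Fitzpatrick, S. (1988) *Proc. Centre Math. Anal. Austral. Nat. Univ.* **20**, 59.
- Flach, S. (1998) Breathers on lattices with long range interaction. arXiv:cond-mat/9809387.
- Fröhlich, J., Israel, R., Lieb, E. H. & Simon, B. (1978) *Commun. Math. Phys.* **62**, 1.
- Giuliani, A., Lebowitz, J. L. & Lieb, E. H. (2006) *Phys. Rev. B* **74**, 064420.
- Herrmann, M., Matthies, K. & Meyer, J.-P. (2026) Existence of traveling waves in infinite range FPUT lattices. arXiv:2601.23091.
- Ingimarson, B. & Pego, R. L. (2024) Existence of solitary waves in particle lattices with power-law forces. arXiv:2406.09184.
- James, G. (2003) *J. Nonlinear Sci.* **13**, 27.
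- James, G., Kevrekidis, P. G. & Cuevas, J. (2013) *Physica D* **251**, 39.
- Karlin, S. & Novikoff, A. (1963) *Pacific J. Math.* **13**, 1251.
- Kevrekidis, P. G. (2010) Nonlinear waves in lattices: past, present, future. arXiv:1009.3178.
- Kiselev, S. A., Bickham, S. R. & Sievers, A. J. (1993) *Phys. Rev. B* **48**, 13508.
- Koukouloyannis, V. & Kourakis, I. (2007) *Phys. Rev. E* **76**, 016402.
- Kourakis, I. & Shukla, P. K. (2004) *Phys. Plasmas* **11**, 1384.
- MacKay, R. S. & Aubry, S. (1994) *Nonlinearity* **7**, 1623.
- Molerón, M., Chong, C., Martínez, A. J., Porter, M. A., Kevrekidis, P. G. & Daraio, C. (2018) Nonlinear excitations in magnetic lattices with long-range interactions. arXiv:1801.09560.
- Sievers, A. J. & Takeno, S. (1988) *Phys. Rev. Lett.* **61**, 970.
- Willem, M. (1996) *Minimax Theorems*. Birkhäuser.
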